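\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\mathrm{max}}}
\allowdisplaybreaks

\title{\uppercase{The exact threshold for global existence in a chemotaxis system with indirect signal production in supercritical dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 35K55; Secondary 35B44, 35B51, 35C06, 35Q92.}
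\footnotetext{\textit{Key words and phrases}. chemotaxis, Morrey spaces, self-similar solutions, blow-up, symmetrization.}

\begin{abstract}
We study the system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v+w,\qquad w_t=\Delta w+u
\]
in $\R^d$, $d\ge5$. Soga proved that radial solutions are global when the two critical Morrey norms of the data are less than $3/4$ of those of the singular steady state, and conjectured that $3/4$ can be replaced by $1$. We prove the conjecture, including the case of equality. More generally, we determine all pairs of bounds on these norms that guarantee global existence. They form the closed region under a continuous curve, which is characterized by the existence of forward self-similar solutions. The singular steady state lies on this curve if $d\ge13$ and strictly below it if $5\le d\le12$. Without radial symmetry, the same curve is the exact threshold in the critical weak Lebesgue norms. In Morrey norms the symmetry cannot be dropped: for $d\ge18$ there are nonradial blow-up solutions whose initial norms are both smaller than those of the singular steady state.
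\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background of the model}

In chemotaxis with indirect signal production, cells of density $u$ secrete an intermediate substance $w$, which in turn generates the attractant $v$. We are concerned with the Cauchy problem
\begin{equation}\label{p}\tag{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{in }\R^d\times(0,\infty),\\
0=\Delta v+w&\text{in }\R^d\times(0,\infty),\\
w_t=\Delta w+u&\text{in }\R^d\times(0,\infty),\\
(u,w)(\cdot,0)=(u_0,w_0)&\text{in }\R^d.
\end{cases}
\end{equation}
The map $(u,w)\mapsto(k^4u,k^2w)(kx,k^2t)$ takes solutions to solutions, so the total mass of $u$ is scale invariant when $d=4$. In that dimension, fully parabolic versions of \eqref{p} have the critical mass $(8\pi)^2$ (see \cite{FS2017,FS2019,HL2025}). For $d\ge5$, finite time blow-up for related systems in a ball was obtained in \cite{TW,ML}. We assume $d\ge5$ throughout.

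\subsection{The parabolic-elliptic model and the semilinear heat equation}

The Keller--Segel system $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $-\Delta v=u$ has the singular steady state $2(d-2)|x|^{-2}$. Radial solutions starting below it are global \cite{BKP2019,W2023}, and its multiples by factors less than $1$ generate self-similar solutions \cite{BKW2023}. Radial data with a large critical Morrey norm blow up \cite{BZ2019}. Naito \cite{N2021} showed that the norm of the singular steady state is the optimal bound for $d\ge10$; see \cite{NS2026} for infinite time blow-up at this bound.

For the equation $u_t=\Delta u+u^p$, Souplet and Weissler \cite{SW2003} found, for a range of exponents, regular self-similar solutions with data above the singular steady state. Naito \cite{N2012} used self-similar solutions to separate global existence from blow-up. These two works are the model for our description of the threshold.

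\subsection{Statement of the problem}

Let $\sigma_d$ be the area of the unit sphere in $\R^d$. The singular steady state of \eqref{p} is
\[
u_C=\frac{8(d-4)(d-2)}{|x|^4},\qquad w_C=\frac{4(d-2)}{|x|^2},
\]
and its critical Morrey norms are $8(d-2)\sigma_d$ and $4\sigma_d$. Soga \cite[Theorem 1.3]{S2026} proved global existence for radial data whose norms are less than $6(d-2)\sigma_d$ and $3\sigma_d$. The same paper conjectures that the norms of $(u_C,w_C)$ may be used instead, possibly with equality \cite[Remarks 1.4 and 1.9]{S2026}. For $d\ge13$ it gives blow-up solutions whose norms both exceed those of $(u_C,w_C)$ by arbitrarily little, and it asks what happens for $5\le d\le12$ \cite[Theorem 1.10 and Remark 1.11]{S2026}. We know of no later improvement.

Since there are two norms, the optimal condition is a region of the plane. Our aim is to find this region for every $d\ge5$, and to see how far radial symmetry is needed.

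\subsection{Notation}

Let $B_r=B(0,r)$, and let $M^p$ be the Morrey space with norm
\[
\|f\|_{M^p}=\sup_{x\in\R^d,\ r>0}r^{\frac dp-d}\int_{B(x,r)}|f|.
\]
We read the second equation of \eqref{p} as $\nabla v=\nabla E_d*w$, where $E_d$ is the fundamental solution of $-\Delta$. Data are \emph{admissible} if they are nonnegative and
\[
(u_0,w_0)\in\mathcal X:=(M^{\frac d4}\cap M^{p_1})\times(M^{\frac d2}\cap M^{p_2})\quad\text{for some }p_1>\tfrac d3,\ p_2>d.
\]
This class contains the data of \cite[Theorem 1.3]{S2026} and all bounded nonnegative pairs in $M^{d/4}\times M^{d/2}$. Admissible data have a unique maximal solution (Proposition~\ref{local}). It is \emph{global} if its existence time $\Tm$ is infinite, and it \emph{blows up} otherwise.

The \emph{mass functions} of a pair $(u,w)$ are
\[
m(r)=\frac{r^{4-d}}{8(d-2)\sigma_d}\int_{B_r}u,\qquad n(r)=\frac{r^{2-d}}{4\sigma_d}\int_{B_r}w.
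\]
Thus $m=n=1$ for $(u_C,w_C)$. For radial functions, $\sup m$ and $\sup n$ are the norms used in \cite{S2026} divided by those of $u_C$ and $w_C$. They are equivalent to the norms of $M^{d/4}$ and $M^{d/2}$ \cite[Proposition 7.1]{BKZ2018}. We write $(m^\#,n^\#)$ for the mass functions of the symmetric decreasing rearrangements $(u^\#,w^\#)$. Then $\sup m^\#$ and $\sup n^\#$ are norms on $L^{d/4,\infty}$ and $L^{d/2,\infty}$. Inequalities between pairs are componentwise. We say that $(u_0,w_0)$ is \emph{of size $(a,b)$} if one of the following holds:
\begin{itemize}
\item[(R)] $u_0$ and $w_0$ are radial, and $(m_0,n_0)\le(a,b)$ for all $r>0$;
\item[(N)] $(m_0^\#,n_0^\#)\le(a,b)$ for all $r>0$, with no symmetry assumed.
\end{itemize}

For a radial solution, $X=\int_{B_r}u$ and $Y=\int_{B_r}w$ satisfy
\begin{equation}\label{XY}
X_t=X_{rr}-\frac{d-1}rX_r+\frac{Y}{\sigma_dr^{d-1}}X_r,\qquad Y_t=Y_{rr}-\frac{d-1}rY_r+X.
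\end{equation}
With
\[
\ell=d-4,\qquad\beta=2(d-2),\qquad D=r\partial_r,\qquad\cH=r^2\partial_t-D^2-\ell D,
\]
this becomes
\begin{equation}\label{S}
\cH m=4(n-1)(D+\ell)m,\qquad\cH n=\beta(m-n).
\end{equation}
Put $y=r/\sqrt t$ and $s=\log y$. For functions of $y$ alone, a prime denotes $d/ds$, and \eqref{S} reads
\begin{equation}\label{prof}
\begin{cases}
m''+(\ell+\frac{y^2}2)m'+4(n-1)(m'+\ell m)=0,\\
n''+(\ell+\frac{y^2}2)n'+\beta(m-n)=0.
\end{cases}
\end{equation}
A \emph{profile with trace $(a,b)$} is a bounded nonnegative solution of \eqref{prof} on $0<y<\infty$ such that $y^{d-4}m$ and $y^{d-2}n$ are nondecreasing and $(m,n)\to(a,b)$ as $y\to\infty$. It describes a self-similar solution with data $(au_C,bw_C)$. A profile is \emph{regular} if $m=O(y^4)$ and $n=O(y^2)$ as $y\to0$, and \emph{singular} otherwise. For $b\ge0$ we define
\[
A_d(b)=\sup\{a\ge0:\text{ there is a regular profile with trace }(a,b)\}.
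\]
Finally, let
\[
\theta=\frac12\left(\sqrt{\frac{9d-34}{d-2}}-1\right)\in(0,1),\qquad\kappa=\beta\theta,\qquad\text{so that}\quad\kappa(1+\theta)=4\ell.
\]

\subsection{Main results}

The first theorem shows that the graph of $A_d$ is the threshold.

\begin{theorem}[The threshold]\label{th1}
Let $d\ge5$ and $a,b\ge0$. Then $A_d(b)<\infty$, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $a\le A_d(b)$, then for all admissible data of size $(a,b)$ the solution is global and remains bounded in $M^{d/4}\times M^{d/2}$.
\item[\rm(ii)] Suppose that $a<A_d(b)$, or that $a=A_d(b)$ and $d\le12$. Then there is a regular profile with trace $(a,b)$, and the solutions in {\rm(i)} satisfy
\begin{equation}\label{decay}
t^2\|u(t)\|_{L^\infty}+t\|w(t)\|_{L^\infty}\le C(d,a,b)\qquad\text{for all }t>0.
\end{equation}
\item[\rm(iii)] If $a>A_d(b)$, then there are bounded, compactly supported radial data with $0\le u_0\le au_C$ and $0\le w_0\le bw_C$ whose solution blows up. Moreover, there is $\Lambda=\Lambda(d,a,b)>1$ such that blow-up occurs for all radial admissible data with $(m_0,n_0)\ge(a,b)$ on some interval $[R,\Lambda R]$, $R>0$.
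\end{enumerate}
\end{theorem}

The second theorem locates the threshold.

\begin{theorem}\label{th2}
Let $d\ge5$.
\begin{enumerate}
\item[\rm(i)] $A_d(b)\ge1-\frac\theta2(b^2-1)$ for $0\le b\le2$.
\item[\rm(ii)] If $d\le12$, then $A_d(1+\eps)\ge1+\eps$ for some $\eps=\eps(d)>0$.
\item[\rm(iii)] If $d\ge13$, then $A_d(b)\le b^{-\theta}$ for all $b>0$. Hence $A_d(1)=1$, and $A_d$ is differentiable at $b=1$ with derivative $-\theta$.
\item[\rm(iv)] $A_d$ is continuous and nonincreasing, and there are $c_d,C_d>0$ with
\[
c_d(1+b)^{4-d}\le A_d(b)\le C_d(1+b)^{4-d}\qquad\text{for all }b\ge0.
\]
\end{enumerate}
\end{theorem}

In particular, the conjecture of \cite{S2026} holds in its stronger form.

\begin{corollary}\label{cor}
Let $d\ge5$ and $0\le\lambda\le1$. If radial admissible data satisfy
\[
\sup_{R>0}R^{4-d}\int_{B_R}u_0\le8(d-2)\sigma_d\lambda,\qquad\sup_{R>0}R^{2-d}\int_{B_R}w_0\le4\sigma_d\lambda,
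\]
then the solution is global and satisfies the same bounds for all $t>0$. It decays at the rates in \eqref{decay}, except possibly when $d\ge13$ and the two suprema are equal to $8(d-2)\sigma_d$ and $4\sigma_d$.
\end{corollary}

\begin{remark}
The exception is necessary, because for $d\ge13$ there are regular steady states with exactly these norms \cite[Lemma 8.1]{S2026}. Theorem~\ref{th2} (i) shows that in every dimension one of the two norms may exceed its singular value if the other is suitably smaller.
\end{remark}

Case (N) covers, for example, all admissible data with $u_0\le u_C$ and $w_0\le w_C$, radial or not. One may ask whether Corollary~\ref{cor} remains true for nonradial data when the suprema are taken over all balls. In high dimensions it does not.

\begin{theorem}\label{th3}
Let $d\ge18$. There are bounded nonnegative data with
\[
\|u_0\|_{M^{d/4}}<8(d-2)\sigma_d,\qquad\|w_0\|_{M^{d/2}}<4\sigma_d
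\]
whose solution blows up.
\end{theorem}

\begin{remark}
We do not know whether such data exist for $5\le d\le17$. We also have no closed formula for $A_d$, which is defined through the ordinary differential system \eqref{prof}.
\end{remark}

\subsection{Strategy and plan of the paper}

The system \eqref{S} is cooperative, a structure already used in \cite{TW,S2026}. Its linearization at $(1,1)$ is
\[
\cH\binom\mu\nu=\begin{pmatrix}0&4\ell\\ \beta&-\beta\end{pmatrix}\binom\mu\nu.
\]
The matrix has the eigenvalue $\kappa$ with the positive eigenvector $\mathbf e=(1+\theta,1)$. Since $\kappa(\kappa+\beta)=4\ell\beta$ and $\ell^2/4+\beta=d^2/4$, the sign of $\kappa-\ell^2/4$ is that of $128(d-2)-d^2(d-4)$. Therefore
\begin{equation}\label{JL}
\kappa>\ell^2/4\quad\text{if }5\le d\le12,\qquad\kappa<\ell^2/4\quad\text{if }d\ge13.
\end{equation}
This is the known critical dimension for $\Delta^2\phi=e^\phi$ (see \cite{DDGM2007}). Our use of minimal and extremal solutions follows the pattern of \cite{BCMR1996,DDGM2007}, although we have no convex scalar nonlinearity at our disposal.

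Section~\ref{sec:cp} gives a comparison principle that allows singular supersolutions and applies to rearrangements. Section~\ref{sec:loc} contains the local theory. In Section~\ref{sec:bu} we show that all global radial solutions obey one bound, and use it to construct minimal profiles. The central step is in Section~\ref{sec:ss}: a singular profile must tend to $(1,1)$ at the origin, and so it still prevents the solutions below it from blowing up. Sections~\ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of the three theorems.

\section{Comparison principles}\label{sec:cp}

Let $\mathcal Q=(0,R)\times(t_0,T)$ with $R\le\infty$. We consider nonnegative pairs that are continuous in $\mathcal Q$ up to $t=t_0$, and up to $r=R$ if $R<\infty$. A smooth function $\phi$ \emph{touches} $f$ at $(r_1,t_1)\in\mathcal Q$ if $\phi=f$ at this point and $\phi\ge f$ at all nearby points with $t\le t_1$.

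A pair $(\bar m,\bar n)$ is a \emph{supersolution} if at each point of $\mathcal Q$ there are $\phi$ touching $\bar m$ and $\psi$ touching $\bar n$ such that, at this point,
\[
(D+\ell)\phi\ge0,\qquad\cH\phi\ge4(\bar n-1)(D+\ell)\phi,\qquad\cH\psi\ge\beta(\bar m-\bar n).
\]
The componentwise minimum of two supersolutions is a supersolution. So is $\lambda(\bar m,\bar n)$ for $0\le\lambda\le1$.

A pair $(m,n)$ is a \emph{subsolution} if for each $T'<T$ there is $K$ such that the following hold for $t\le T'$:
\begin{itemize}
\item $m\le K\min\{r^4,r^3\}$ and $n\le K\min\{r^2,r\}$;
\item wherever some $\phi$ touches $m$, we have $(D+\ell)\phi\le Kr^4$ and $\cH\phi\le4(n-1)(D+\ell)\phi$;
\item wherever some $\psi$ touches $n$, we have $\cH\psi\le\beta(m-n)$.
\end{itemize}

The next lemma is a variant of \cite[Lemma 2.2]{S2026}. It requires nothing of the supersolution at the origin or at infinity.

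\begin{lemma}\label{CP}
Let $(m,n)$ be a subsolution and $(\bar m,\bar n)$ a supersolution. Assume that $(m,n)\le(\bar m,\bar n)$ at $t=t_0$, and at $r=R$ if $R<\infty$. Then $(m,n)\le(\bar m,\bar n)$ in $\mathcal Q$.
\end{lemma}

\begin{proof}
Fix $T'<T$, $\eps>0$ and $L>4(d+1)K+\beta$, and let $\Phi=\eps e^{Lt}(1+r^{-1})$. Since $D(D+d)\Phi\le0$ and $0\le(D+d)\Phi\le d\Phi$, we have
\[
(\cH+4(D+\ell))(r^4\Phi)\ge Lr^6\Phi,\quad(\cH+\beta)(r^2\Phi)\ge Lr^4\Phi,\quad0\le(D+\ell)(r^4\Phi)\le dr^4\Phi.
\]
We claim that $m<\bar m+r^4\Phi$ and $n<\bar n+r^2\Phi$ for $t\le T'$. This holds at $t=t_0$, for small $r$, and for large $r$ or at $r=R$. If the claim fails, equality holds at an interior point at a first time. Let $\phi,\psi$ be the functions attached to the supersolution at that point.

If $m=\bar m+r^4\Phi$ there, then $\phi+r^4\Phi$ touches $m$, so $0\le(D+\ell)\phi\le Kr^4$. Subtracting the two differential inequalities gives
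\[
Lr^6\Phi\le4n(D+\ell)(r^4\Phi)+4(n-\bar n)(D+\ell)\phi\le4(d+1)Kr^6\Phi.
\]
If $n=\bar n+r^2\Phi$ there, we get $Lr^4\Phi\le\beta(m-\bar m)\le\beta r^4\Phi$. Both contradict the choice of $L$. It remains to let $\eps\to0$.
\end{proof}

If $(m,n)\le(\bar m,\bar n)$ are two smooth solutions of \eqref{S} and $q=(D+\ell)m\ge0$, then $P=\bar m-m$ and $Q=\bar n-n$ satisfy
\begin{equation}\label{diff}
\cH P=4(\bar n-1)(D+\ell)P+4qQ,\qquad\cH Q=\beta(P-Q).
\end{equation}
The strong maximum principle therefore applies to each of $P$ and $Q$.

We turn to nonradial solutions. The method is that of Talenti \cite{T1976}; for its use in chemotaxis see \cite{DNR1998}.

\begin{lemma}\label{sym}
Let $(u,w)\in C([t_0,T);L^d)^2$ be a nonnegative solution of \eqref{p}. Assume that it is bounded on compact subintervals of $[t_0,T)$, and smooth with bounded derivatives on compact subintervals of $(t_0,T)$. Then $(m^\#,n^\#)$ is a subsolution with $R=\infty$.
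\end{lemma}

\begin{proof}
Continuity and the growth conditions follow from H\"older's inequality. Let $z$ be $u$ or $w$. The case $z\equiv0$ is trivial, so by the strong maximum principle we may assume $z>0$. We use the variable $V=|B_r|$, and put $S=\sigma_dr^{d-1}$ and
\[
F(V,t)=\int_{B_r}z^\#(t)=\sup_{|E|=V}\int_Ez(t).
\]
Let $G$ touch $F$ at $(V_1,t_1)$. At time $t_1$ the function $z$ is Lipschitz and vanishes at infinity. Rearrangement preserves Lipschitz continuity, so $k(V):=F_V(V,t_1)$ is positive and locally Lipschitz on $(0,\infty)$. Choose increasing sets $E_V$ of volume $V$ with $\{z>k(V)\}\subset E_V\subset\{z\ge k(V)\}$. Recall that $\nabla z$ and $\Delta z$ vanish almost everywhere on each level set.

We first show that
\begin{equation}\label{tal}
\int_{E_V}\Delta z\le S^2F_{VV}\qquad\text{for almost every }V.
\end{equation}
If $k=k(V)$ is a regular value, the isoperimetric and Cauchy--Schwarz inequalities and the coarea formula give
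\[
\int_{E_V}\Delta z=-\int_{\{z=k\}}|\nabla z|\le-S^2\Big(\int_{\{z=k\}}|\nabla z|^{-1}\Big)^{-1}=S^2F_{VV}.
\]
The critical values form a null set by Sard's theorem, so $F_{VV}=0$ for almost every remaining $V$. For such $V$ the left side of \eqref{tal} is nonpositive, as one sees by approximating $k$ from above by regular values. This proves \eqref{tal}. If $z=u$, the identity $\int\nabla\cdot((u-k)_+\nabla v)=0$ also gives
\[
-\int_{E_V}\nabla\cdot(u\nabla v)=k(V)\int_{E_V}w\le k(V)\int_{B_r}w^\#.
\]

For $t\le t_1$ near $t_1$ we have $\int_{E_{V_1}}z(t)\le G(V_1,t)$, with equality at $t_1$. Hence $G_t\le\int_{E_{V_1}}z_t$ at $(V_1,t_1)$. Since $(G-F)(\cdot,t_1)$ is $C^{1,1}$ and has a local minimum at $V_1$, we have $G_V=k(V_1)$ there, and $F_{VV}\le G_{VV}$ on a set of positive measure in every neighbourhood of $V_1$. Let $V\to V_1$ through points of these sets at which \eqref{tal} holds. As $V\mapsto\int_{E_V}z_t$ is continuous, we obtain at $(V_1,t_1)$
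\[
G_t\le S^2G_{VV}+G_V\int_{B_r}w^\#\quad(z=u),\qquad G_t\le S^2G_{VV}+\int_{B_r}u^\#\quad(z=w).
\]
Because $S^2\partial_V^2=\partial_r^2-\frac{d-1}r\partial_r$, these are the inequalities corresponding to \eqref{XY}, and hence to \eqref{S}. The bound $(D+\ell)\phi\le Kr^4$ follows from $G_V\le\|u(t_1)\|_{L^\infty}$.
\end{proof}

\section{Local-in-time solutions and their continuation}\label{sec:loc}

We use the estimates \cite[Proposition 3.2]{GM1989}
\begin{equation}\label{heat}
\|\nabla^ie^{t\Delta}f\|_{M^{\tilde p}}\le Ct^{-\frac i2-\frac d2(\frac1p-\frac1{\tilde p})}\|f\|_{M^p},\qquad i=0,1,\quad1\le p\le\tilde p\le\infty,
\end{equation}
and the elementary bound
\begin{equation}\label{drift}
|\nabla E_d*w(x)|\le C\int_0^\infty\rho^{-d}\int_{B(x,\rho)}|w|\,d\rho.
\end{equation}
The right side is at most $C\|w\|_{M^{d/2}\cap M^{p_2}}$. For $w\ge0$ it is also at most $C\int_0^\infty n^\#(\rho)\rho^{-2}d\rho$. For radial $w\ge0$ we have $|\nabla v|=4n/r$. The following proposition is standard; compare \cite[Proposition 3.3]{S2026}.

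\begin{proposition}\label{local}
Admissible data have a unique maximal mild solution in $L^\infty_{\rm loc}([0,\Tm);\mathcal X)$, after $p_1,p_2$ are decreased if necessary. It is nonnegative, radial if the data are, and smooth with bounded derivatives on compact subintervals of $(0,\Tm)$. Bounded data give a solution that is bounded near $t=0$, and data in $L^p$, $1\le p<\infty$, give a solution that is continuous in $L^p$. Moreover:
\begin{enumerate}
\item[\rm(i)] if $\Tm<\infty$, then $\nabla v$ is unbounded on $\R^d\times(0,\Tm)$;
\item[\rm(ii)] if $\Tm=\infty$ and $\|u\|_{M^{d/4}}+\|w\|_{M^{d/2}}+\sqrt t\|\nabla v\|_{L^\infty}\le K$ for all $t$, then $t^2\|u\|_{L^\infty}+t\|w\|_{L^\infty}\le C(d,K)$;
\item[\rm(iii)] the solutions with data $(\min\{u_0,j\},\min\{w_0,j\})$ exist on a common interval $[0,T_0]$, and converge to $(u,w)$ locally uniformly in $\R^d\times(0,T_0]$ as $j\to\infty$.
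\end{enumerate}
\end{proposition}

\begin{proof}
By interpolation we may assume that $p_1<d/2$ and $\frac1{p_1}-\frac1{p_2}<\frac2d$. Consider the equations
\[
u=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-\tau)\Delta}(u\nabla v)\,d\tau,\qquad w=e^{t\Delta}w_0+\int_0^te^{(t-\tau)\Delta}u\,d\tau.
\]
By \eqref{heat} and \eqref{drift}, the two integrals define a bilinear and a linear map on $L^\infty(0,T;\mathcal X)$, whose norms tend to $0$ with $T$. The contraction principle gives a unique solution for a time that depends only on a bound for the data in $\mathcal X$.

While $\nabla v$ is bounded, the first equation is a linear equation with bounded drift. The singular Gronwall inequality then propagates every Morrey or Lebesgue norm of $u$. This gives (i) and the assertions on $L^\infty$ and $L^p$. It also shows that, on bounded time intervals, $u$ obeys \eqref{heat} with $i=0$ whenever $\frac1p-\frac1{\tilde p}\le\frac1d$. Four such steps lead from $M^{d/4}$ to $L^\infty$, and then $w$ is bounded as well. Applied on $[\frac12,1]$, this proves (ii) at $t=1$, and scaling gives (ii) for all $t$. The same estimates for difference quotients give smoothness, and nonnegativity follows from the maximum principle.

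The solutions in (iii) satisfy all these bounds uniformly in $j$. Each of their limit points solves the integral equations, and so equals $(u,w)$.
\end{proof}

The mass functions of any radial solution form a supersolution. If the data are bounded, they also form a subsolution. Since $|\nabla v|=4n/r$, Lemma~\ref{CP} and (i) show that \emph{a radial solution with bounded data exists at least as long as any radial solution whose initial mass functions are larger}.

\begin{corollary}\label{CP2}
Let $(\bar m,\bar n)$ be a bounded supersolution on $(0,\infty)^2$ with $(\bar m,\bar n)\ge(a,b)$ at $t=0$. For admissible data of size $(a,b)$ and $t<\Tm$, we have $(m,n)\le(\bar m,\bar n)$ in case {\rm(R)}, and $(m^\#,n^\#)\le(\bar m,\bar n)$ in case {\rm(N)}.
\end{corollary}

\begin{proof}
For bounded data this follows from Lemmas~\ref{CP} and \ref{sym}, since bounded data satisfying (N) lie in $L^d$. For general data, Proposition~\ref{local} (iii) gives the inequalities up to time $T_0$. The solution is bounded at that time, and the lemmas apply from there on.
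\end{proof}

\begin{remark}
If a radial solution blows up, then $u$ and $w$ are unbounded near $\Tm$. Indeed, if one of them is bounded on $[t_0,\Tm)$, then $w$ is, and $n\le Kr^2$. The pair $(\min\{m,Ce^{4\ell Kt}\},\min\{n,Ce^{4\ell Kt}\})$ is then a supersolution, equal to $(m,n)$ at $t_0$ if $C$ is large. So $n$ is bounded, and hence so is $\nabla v$.
\end{remark}

The next criterion uses power barriers, as in \cite{BKP2019,S2026}, but improves their exponent in a second step.

\begin{lemma}\label{reg}
Let $(u,w)$ be a radial solution on $[t_0,T)$, $T<\infty$, that is bounded at $t_0$. Assume that $m$ and $n$ are bounded, and that $n\le\lambda<1$ on $(0,\rho]\times[t_0,T)$ for some $\rho>0$. Then the solution extends beyond $T$.
\end{lemma}

\begin{proof}
Let $\gamma=\min\{1,4(1-\lambda)\}$. Since $(D+\ell)m\ge0$, for $r\le\rho$ we have
\[
r^2m_t\le(D-\gamma)(D+\ell)m,\qquad r^2n_t=(D-2)(D+d-2)n+\beta m.
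\]
Both operators have a negative zero-order coefficient, and $m,n\to0$ as $r\to0$, locally uniformly in $t<T$. The first operator annihilates $r^\gamma$, and the second maps $r^\gamma$ to a negative multiple of itself. The scalar maximum principle gives first $m\le Cr^\gamma$ and then $n\le Cr^\gamma$ on $(0,\rho]\times[t_0,T)$. After decreasing $\rho$ we may therefore take $\lambda=3/4$ and $\gamma=1$. Repeating the argument gives $n\le Cr$, so $\nabla v$ is bounded.
\end{proof}

\section{A universal bound via comparison principles}\label{sec:bu}

\begin{lemma}\label{univ}
There is $K_d$ such that every global radial solution with bounded data satisfies $m\le K_d$ and $n\le\max\{K_d,\sup n_0\}$.
\end{lemma}

\begin{proof}
We claim that there is $N=N(d)$ such that, for every global radial solution,
\begin{equation}\label{iter}
\int_{B_R}u(t_0)\ge NR^\ell\quad\Longrightarrow\quad\int_{B_{R/4}}u(t_0+\tau R^2)\ge N(R/4)^\ell\ \text{ for some }\tau\in[1,2].
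\end{equation}
If the hypothesis of \eqref{iter} held for some $R$ and $t_0$, iteration would make $u$ unbounded near a finite positive time. So the claim gives $m\le K_d$. The bound for $n$ then follows from $(\cH+\beta)n\le\beta K_d$ and the maximum principle for bounded solutions.

To prove \eqref{iter}, we may take $R=1$ and $t_0=0$. Fix a smooth radial probability density $g$ supported in $\{1<|x|<2\}$. The solution with data $(Ng,0)$ has smaller mass functions than $(u,w)$, so it is global. Let $X,Y$ be its masses as in \eqref{XY}. Conservation of mass gives $X\le N$. The mass functions of $(Ne^{t\Delta}g,Nte^{t\Delta}g)$ form a subsolution. Hence there are $R_0>1$ and $c>0$, independent of $N$, with
\[
X(R_0,t)\ge\frac N2,\qquad\frac{Y(r,t)}{\sigma_dr^{d-1}}\ge cN\qquad\text{for }(r,t)\in[\tfrac14,R_0]\times[1,2].
\]
Multiply the equation for $X$ by a nonnegative function in $C_c^\infty((0,\infty)^2)$ that equals $1$ on this rectangle, and integrate the linear terms by parts. Since $X_r\ge0$ and $X\le N$, we get
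\[
cN\int_1^2\big(X(R_0,t)-X(\tfrac14,t)\big)\,dt\le CN.
\]
For large $N$ it follows that $X(\frac14,\tau)\ge N/2-C/c\ge N/4\ge4^{-\ell}N$ for some $\tau\in[1,2]$.
\end{proof}

The \emph{truncations} of a pair are its products with the characteristic functions of $\{1/j<|x|<j\}$, $j=2,3,\dots$.

\begin{lemma}\label{min}
Let $u_0,w_0$ be radial with $0\le u_0\le Cu_C$ and $0\le w_0\le Cw_C$. Assume that all truncations give global solutions, with mass functions $(m_j,n_j)$. Then $(m_j,n_j)$ increases to a bounded smooth solution $(m_*,n_*)$ of \eqref{S} on $(0,\infty)^2$, which takes the initial values $(m_0,n_0)$ continuously. This \emph{minimal solution} has the following properties.
\begin{enumerate}
\item[\rm(i)] It lies below every supersolution whose initial values are at least $(m_0,n_0)$.
\item[\rm(ii)] If $(m_0,n_0)$ is invariant under $r\mapsto kr$, it is invariant under $(r,t)\mapsto(kr,k^2t)$.
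\item[\rm(iii)] It lies above the mass functions of $(e^{t\Delta}u_0,\ e^{t\Delta}w_0+te^{t\Delta}u_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence is increasing by Lemma~\ref{CP} and bounded by Lemma~\ref{univ}. Away from $r=0$, each equation in \eqref{S} is a linear parabolic equation whose coefficients are locally bounded, uniformly in $j$. The initial values are locally Lipschitz, uniformly in $j$. Parabolic estimates \cite{LSU1968} give convergence in $C^\infty_{\rm loc}$ for $t>0$, and local equicontinuity up to $t=0$.

Properties (i) and (iii) follow from Lemma~\ref{CP} for each $j$, on letting $j\to\infty$. For (ii), apply (i) to the rescalings of $(m_*,n_*)$ by $k$ and by $1/k$.
\end{proof}

For the data $(au_C,bw_C)$, property (ii) shows that the minimal solution, when it exists, is a profile with trace $(a,b)$. We call it the \emph{minimal profile}. Let $\eta_1(y),\eta_2(y)$ be the mass functions of $(e^{t\Delta}u_C,e^{t\Delta}w_C)$. They tend to $1$ as $y\to\infty$, and are comparable to $\min\{1,y^4\}$ and $\min\{1,y^2\}$ respectively. Also $(\cH+\beta)\eta_2=0$, and $\eta_2\le1$ because $w_C$ is superharmonic. A minimal profile satisfies
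\begin{equation}\label{bounds}
a\eta_1\le m_*\le K_d,\qquad b\eta_2+\beta ay^{-2}\eta_1\le n_*\le\max\{K_d,b\}.
\end{equation}

\section{Self-similar problems and their singular solutions}\label{sec:ss}

\begin{proposition}\label{dich}
A singular profile satisfies $(m,n,m')\to(1,1,0)$ as $y\to0$.
\end{proposition}

\begin{proof}
Let $(m,n)$ be any profile. By interior estimates for \eqref{prof}, all its derivatives are bounded for $s\le0$. Put $q=m'+\ell m\ge0$ and $\nu=n-1$. Then
\begin{equation}\label{q}
q'+4\nu q+\frac{y^2}2m'=0,\qquad m'\le q.
\end{equation}

\textbf{(Case 1)} Suppose that $q(s_i)\ge c>0$ along a sequence $s_i\to-\infty$. Since $q'\ge-(4\nu+y^2/2)q$, we have $q>0$ everywhere. Multiplying \eqref{q} by $1-\ell/q$ gives, for $s\le0$,
\[
4\nu(q-\ell)=(\ell\log q-q)'-\frac{y^2}2m'+\frac{\ell y^2}2\,\frac{m'}q\le(\ell\log q-q)'+Cy^2.
\]
Hence $\int_{s_i}^0\nu(q-\ell)\,ds$ is bounded above. On the other hand, the second equation of \eqref{prof} says that $m-1=\nu-\beta^{-1}(\nu''+\ell\nu'+\frac{y^2}2\nu')$. Therefore
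\[
q-\ell=\nu'+\ell\nu-\beta^{-1}(\nu'''+2\ell\nu''+\ell^2\nu')+O(y^2),
\]
and integration by parts yields
\[
\int_{s_i}^0\nu(q-\ell)\,ds=\ell\int_{s_i}^0\Big(\nu^2+\frac2\beta(\nu')^2\Big)ds+O(1).
\]
So $\nu\in L^2(-\infty,0)$. As all its derivatives are bounded, $\nu$ and its derivatives tend to $0$ as $s\to-\infty$. Thus $(m,n,m')\to(1,1,0)$.

\textbf{(Case 2)} Suppose that $q\to0$ as $s\to-\infty$. We show that the profile is regular. First, $m(s)=\int_{-\infty}^se^{-\ell(s-\tau)}q(\tau)\,d\tau\to0$. Every limit of translates of $n$ towards $-\infty$ is then a bounded solution of $n''+\ell n'-\beta n=0$ on $\R$, so $n\to0$. By \eqref{q}, $q'\ge3q$ near $-\infty$, which gives $m=O(y^3)$.

The operator $\mathcal A=\partial_s^2+(\ell+\frac{y^2}2)\partial_s-\beta$ satisfies $\mathcal An=-\beta m$ and
\[
\mathcal A(y^2-y^3)=y^4-(d+1)y^3-\tfrac32y^5\le-dy^3\qquad\text{for }y\le1.
\]
By the maximum principle, $n\le C(y^2-y^3)$ for $y\le\frac12$. Then $q'\ge(4-Cy^2)q$, so $q$ and $m$ are $O(y^4)$.
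\end{proof}

\begin{proposition}\label{glob}
Let $(\bar m,\bar n)$ be a bounded supersolution that depends only on $y$ and tends to $(a,b)$ as $y\to\infty$. Assume either that it is a profile, or that $\limsup_{y\to0}\bar n<1$. Then all admissible data of size $(a,b)$ give global solutions.
\end{proposition}

\begin{proof}
Let $0<t_0<T<\infty$. Consider a radial solution on $[t_0,T)$ that is bounded at $t_0$ and satisfies $(m,n)\le(\bar m,\bar n)$. We show that it extends beyond $T$. By Corollary~\ref{CP2}, this settles case (R).

If $\limsup_{y\to0}\bar n<1$, Lemma~\ref{reg} applies directly. Otherwise $(\bar m,\bar n)$ is a singular profile, and it tends to $(1,1)$ as $y\to0$. Choose $\rho$ so small that $(m,n)<\frac12(\bar m,\bar n)$ on $(0,2\rho]\times\{t_0\}$. By \eqref{diff}, the differences $P,Q\ge0$ satisfy
\[
\cH P\ge4(\bar n-1)(D+\ell)P,\qquad\cH Q\ge-\beta Q.
\]
The coefficients are smooth on $[\rho/2,2\rho]\times[t_0,T]$, including at $t=T$. Comparison with the solutions of the corresponding linear problems with zero lateral values shows that $P,Q\ge\delta>0$ on $\{\rho\}\times[t_0,T)$.

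For $\lambda<1$ close to $1$, we thus have $(m,n)\le\lambda(\bar m,\bar n)$ at $r=\rho$, and at $t=t_0$ for $r\le\rho$. Lemma~\ref{CP} gives $n\le\lambda\bar n$ on $(0,\rho]\times[t_0,T)$. Since $\lambda\bar n\to\lambda<1$ as $r\to0$, uniformly for $t\ge t_0$, Lemma~\ref{reg} applies again.

In case (N), suppose that $\Tm<\infty$ and let $t_0=\Tm/2$. The radial solution starting from $(u^\#,w^\#)(t_0)$ at time $t_0$ stays below $(\bar m,\bar n)$, so it is global by the first part. By Lemmas~\ref{CP} and \ref{sym}, its mass functions dominate $(m^\#,n^\#)$. Hence $n^\#\le C\min\{1,r^2\}$ on $[t_0,\Tm)$. By \eqref{drift}, $\nabla v$ is bounded, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:1}

Let $\cG$ be the set of $(a,b)\in[0,\infty)^2$ for which all truncations of $(au_C,bw_C)$ give global solutions.

\begin{lemma}\label{G}
The following are equivalent: $(a,b)\in\cG$; there is a profile with trace $(a,b)$; all admissible data of size $(a,b)$ give global solutions. Moreover $\cG$ is closed, and $\cG=\{(a,b):0\le a\le A(b)\}$ for a nonincreasing function $A$ with values in $[0,K_d]$.
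\end{lemma}

\begin{proof}
The equivalences follow from Lemma~\ref{min} and Proposition~\ref{glob}. They show that $\cG$ is preserved when $a$ or $b$ is decreased. The set contains all points $(0,b)$, and $a\le K_d$ on $\cG$ by \eqref{bounds}.

Let $(a_i,b_i)\in\cG$ converge to $(a,b)$. The corresponding minimal profiles are uniformly bounded solutions of \eqref{S} with constant initial values. By the estimates used in Lemma~\ref{min}, a subsequence converges locally uniformly on $(0,\infty)\times[0,\infty)$. The limit is a profile with trace $(a,b)$.
\end{proof}

\begin{lemma}\label{below}
If $a<A(b)$, the minimal profile with trace $(a,b)$ is regular.
\end{lemma}

\begin{proof}
Let $(m,n)\le(\bar m,\bar n)$ be the minimal profiles with traces $(a,b)$ and $(A(b),b)$. Suppose that the first is singular. Then so is the second, and both tend to $(1,1)$ as $y\to0$. By \eqref{diff} and the strong maximum principle, $\bar m>m$, and then $\bar n>n$. Choose $\lambda<1$ with $(m,n)<\lambda(\bar m,\bar n)$ at $y=1$.

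The pair equal to $(\min\{m,\lambda\bar m\},\min\{n,\lambda\bar n\})$ for $y\le1$ and to $(m,n)$ for $y\ge1$ is a supersolution with initial values $(a,b)$. By minimality, $m\le\lambda\bar m$ for $y\le1$. Letting $y\to0$ gives $1\le\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{low}
If $d\le12$, every minimal profile is regular.
\end{lemma}

\begin{proof}
Suppose that the minimal profile $(m_*,n_*)$ with trace $(a,b)$ is singular. Let $(m,n)$ be the mass functions of the global solution with data $(au_C,bw_C)\mathbf 1_{\{|x|>1\}}$. For $k\ge j$, the pair $(m,n)(kr,k^2t)$ lies between $(m_j,n_j)$ and $(m_*,n_*)$. Therefore
\begin{equation}\label{conv}
(m,n)(y\sqrt t,t)\to(m_*,n_*)(y)\qquad\text{as }t\to\infty,
\end{equation}
and by parabolic estimates the convergence holds in $C^1_{\rm loc}(0,\infty)$.

The differences $P=m_*-m$ and $Q=n_*-n$ tend to $1$ as $r\to0$, so they are positive for $t>0$ by the strong maximum principle. In the variables $s$ and $\tau=\log t$, system \eqref{diff} becomes the cooperative linear system
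\begin{equation}\label{lin}
\begin{cases}
y^2P_\tau=P_{ss}+(\ell+\frac{y^2}2)P_s+4(n_*-1)(P_s+\ell P)+4qQ,\\
y^2Q_\tau=Q_{ss}+(\ell+\frac{y^2}2)Q_s+\beta(P-Q).
\end{cases}
\end{equation}
By \eqref{JL} we may define $\omega>0$ by $4\omega^2=\kappa-\ell^2/4$. On $I=[s_1,s_1+\pi/\omega]$, the function $\varphi=e^{-\ell(s-s_1)/2}\sin^2(\omega(s-s_1))$ vanishes at the endpoints and satisfies
\[
\varphi''+\ell\varphi'+\kappa\varphi=2\omega^2e^{-\ell(s-s_1)/2}\ge c>0,
\]
with $c$ independent of $s_1$. Choose first $-s_1$ and then $\tau_1$ large. By Proposition~\ref{dich} and \eqref{conv}, the quantities $y$, $n_*-1$ and $q-\ell$ are then as small as we wish on $I\times[\tau_1,\infty)$. So $\varphi\mathbf e$ is a stationary subsolution of \eqref{lin} there. Take $\eps>0$ with $(P,Q)\ge\eps\varphi\mathbf e$ at $\tau=\tau_1$. By the maximum principle this inequality persists for all $\tau\ge\tau_1$, which contradicts \eqref{conv}.
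\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The profile $(0,b\eta_2)$ is regular. Together with Lemmas~\ref{G} and \ref{below}, this gives $A=A_d$. Assertion (i) follows from Lemma~\ref{G} and from Corollary~\ref{CP2} applied to the minimal profile.

In the cases of (ii), the minimal profile is regular by Lemmas~\ref{below} and \ref{low}. Thus $n$, or $n^\#$ in case (N), is at most $C\min\{1,r^2/t\}$. It follows that $\|\nabla v(t)\|_{L^\infty}\le Ct^{-1/2}$, and Proposition~\ref{local} (ii) gives \eqref{decay}.

If $a>A_d(b)$, the truncation of $(au_C,bw_C)$ at some level $j$ blows up. Put $\Lambda=j^2$, and suppose that $(m_0,n_0)\ge(a,b)$ on $[R,\Lambda R]$. By scaling we may assume $R=1/j$. The truncation has no mass outside $\{1/j<|x|<j\}$, so its mass functions lie below $(m_0,n_0)$ for every $r>0$. Hence the solution with data $(u_0,w_0)$ blows up as well.
\end{proof}

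\section{Proof of Theorem~\ref{th2} and Corollary~\ref{cor}}\label{sec:2}

We begin with the obstruction in high dimensions, in a form that will also serve in Section~\ref{sec:3}.

\begin{proposition}\label{liou}
Let $d\ge13$, and let $(m,n)$ be a minimal solution as in Lemma~\ref{min}. Assume that $(u_0,w_0)\ge c(u_C,w_C)$ for some $c>0$, and that $(m_0,n_0)$ is invariant under $r\mapsto kr$ for some $k>1$. Then there is no $y_0>0$ such that $mn^\theta>1$ on the whole parabola $r=y_0\sqrt t$.
\end{proposition}

\begin{proof}
Let $\zeta=\log m+\theta\log n$. By Lemma~\ref{min}, $\zeta$ is periodic in $\log t$ for fixed $y$, is bounded above, and is at least $-C(1+|\log y|)$. With $p=(D+\ell)m/m\ge0$, system \eqref{S} gives
\[
\cH\zeta\ge(p-\ell)^2+4(n-1)p+\kappa\Big(\frac mn-1\Big).
\]
If $n\le2$, then $n-1-\log n\ge(n-1)^2/8$. Since $\ell\ge9$, we get
\[
(p-\ell)^2+4(n-1)p\ge4\ell(n-1)-4(n-1)^2\ge4\ell\log n.
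\]
Also $m/n-1\ge\zeta-(1+\theta)\log n$, and so $\cH\zeta\ge\kappa\zeta$. If $n\ge2$, then $\cH\zeta\ge4\ell-4-\kappa\ge1$, because $\theta\ge\frac12$ gives $\kappa\le8\ell/3$. Hence
\begin{equation}\label{zeta}
\cH\zeta\ge\min\{\kappa\zeta,1\}.
\end{equation}

We use the following maximum principle on $\{y\le y_0\}$. Let $f$ be smooth, periodic in $\log t$, and at least $-C(1+|\log y|)$. If $f\ge0$ at $y=y_0$, and $\cH f\ge\kappa f$ wherever $f<0$, then $f\ge0$. Indeed, otherwise $y^{\ell/2}f$ attains a negative minimum $-\delta$. The function $f+\delta y^{-\ell/2}$ then has an interior minimum equal to zero, where $\cH(f+\delta y^{-\ell/2})\le0$. But by \eqref{JL},
\[
\cH y^{-\ell/2}=\tfrac14(\ell^2+\ell y^2)y^{-\ell/2}>\kappa y^{-\ell/2},
\]
so $\cH(f+\delta y^{-\ell/2})>0$ at that point.

Suppose now that $\zeta_0:=\min_{y=y_0}\zeta>0$. The principle applied to $\zeta$ gives $\zeta\ge0$, and thus $\cH\zeta\ge0$ by \eqref{zeta}. Applied to $\zeta-\zeta_0$, it gives $\zeta\ge\zeta_0$, and thus $\cH\zeta\ge\min\{\kappa\zeta_0,1\}$. Since $\cH\log y=-\ell-y^2/2$, it then applies to $\zeta+\eps\log(y/y_0)$ for small $\eps>0$. So $\zeta\to\infty$ as $y\to0$, a contradiction.
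\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(i) We exhibit an invariant region, in the spirit of \cite{We1975}. Let $\Psi(n)=1-\frac\theta2(n^2-1)$. Since $\cG$ is closed, it suffices to show that $\lambda(a,b)\in\cG$ when $b<2$, $a=\Psi(b)\ge0$ and $0<\lambda<1$. Take a truncation of $\lambda(au_C,bw_C)$, and write the mass functions of its solution as $\lambda(m,n)$. Then
\[
\cH m\le4(n-1)(D+\ell)m,\qquad\cH n=\beta(m-n).
\]
The function $z=m-\Psi(n)$ is nonpositive at $t=0$, and it satisfies
\[
\cH z\le4(n-1)Dz+\big(4\ell(n-1)+\kappa n\big)z+J,
\]
where
\begin{align*}
J&=-\theta(Dn)^2-4\theta n(n-1)Dn+4\ell(n-1)\Psi(n)+\kappa n(\Psi(n)-n)\\
&\le\theta(n-1)^2\Big(4n^2-\beta-\frac\kappa2(n+2)-2\ell(n+1)\Big).
\end{align*}
Here we maximized in $Dn$ and used $4\ell=\kappa(1+\theta)$. Since $\beta\ge6$, $\kappa\ge2$ and $\ell\ge1$, the last bracket is at most $4n^2-3n-10$. Thus $J\le0$ when $n\le2$.

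On compact subintervals of $[0,\Tm)$, the functions $z$ and $n/r^2$ are bounded, and $z<0$ near $r=0$. So the maximum principle gives $z\le0$ as long as $\sup_rn\le2$. During that time $m\le\frac32$, and hence $n\le\max\{b,\frac32\}<2$. The function $t\mapsto\sup_rn$ is continuous, because $w\in L^1\cap L^\infty$. Therefore these bounds hold up to $\Tm$.

By concavity, $m-n\le\Psi(n)-n\le-(1+\theta)(n-1)$, which gives $(\cH+\beta+\kappa)(n-1)\le0$. Since $(\cH+\beta+\kappa)r>0$, we obtain $n\le1+Cr$ up to $\Tm$. The mass function $\lambda n$ is thus bounded by a constant less than $1$ near the origin, and the solution is global by Lemma~\ref{reg}.

\medskip
(ii) Let $\mathcal L=\partial_s^2+(\ell+\frac{y^2}2)\partial_s+\kappa$, and solve $\mathcal Lh=0$ with $h(s_2)=1$ and $h'(s_2)=0$. With $\rho=y^\ell e^{y^2/4}$ we have $(\rho h')'=-\kappa\rho h$, and $(\rho/y^2)'\ge\rho/4$ for $y\ge2$. For large $s_2$ it follows that $-4\kappa y^{-2}\le h'\le0$ on $[s_2,\infty)$, and that $h$ decreases to a limit which is at least $\frac34$.

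The function $g=\sqrt\rho\,h$ satisfies $g''+(\kappa-\ell^2/4+O(y^2))g=0$ as $s\to-\infty$. By \eqref{JL} and Sturm's theorem, $h$ has infinitely many simple zeros. So there is $s_0$ with $h(s_0)<0$ and $h'(s_0)<0$. Put
\[
\psi(s)=h(\max\{s,s_0\})-\tfrac12,\qquad(\bar m,\bar n)=(1,1)+\eps\psi\mathbf e.
\]
The functions $\psi$ and $\psi'$ are bounded. Each of the two smooth branches of $\psi$ satisfies $\mathcal L\psi\le-\kappa/2$, and near $s_0$ the function $\psi$ is their minimum. On each branch, the left sides of \eqref{prof} evaluated at $(\bar m,\bar n)$ equal $\eps(\mathcal L\psi)\mathbf e+O(\eps^2)$, uniformly in $s$.

For small $\eps>0$, the pair $(\bar m,\bar n)$ is therefore a supersolution. Near $y=0$, $\bar n$ is a constant less than $1$. As $y\to\infty$, both components have limits at least $1+\eps/4$. Proposition~\ref{glob} gives the assertion, with $\eps/4$ in place of $\eps$.

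\medskip
(iii) If $(a,b)\in\cG$ and $ab^\theta>1$, the minimal profile satisfies $mn^\theta>1$ for large $y$. This contradicts Proposition~\ref{liou}. The remaining assertions follow because the bounds in (i) and (iii) agree to first order at $b=1$.

\medskip
(iv) Let $Z=(1+L/y^2)^{\ell/2}$. The function $X=r^\ell Z=(r^2+Lt)^{\ell/2}$ satisfies $X_{rr}\le\frac{d-1}rX_r$ and $X_t=\frac L{2r}X_r$. Hence
\begin{equation}\label{Z}
(D+\ell)Z\ge0,\qquad\cH Z\ge4(\bar n-1)(D+\ell)Z\quad\text{whenever }\bar n\le L/8.
\end{equation}

\emph{Lower bound.} Let $L=8(1+b)$ and $a=\frac12(\frac c{1+b})^\ell$ with $0<c\le\frac12$, and put
\[
\bar m=\min\{\tfrac12,aZ\},\qquad\bar n=\tfrac12+b\eta_2.
\]
Then $(\cH+\beta)\bar n=\beta/2\ge\beta\bar m$. Where $\bar m=\frac12$ we have $y^2\le16c^2/(1+b)$, and so $\bar n\le1$ if $c=c(d)$ is small. Together with \eqref{Z}, this shows that $(\bar m,\bar n)$ is a supersolution. Proposition~\ref{glob} gives $A_d(b)\ge a$.

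\emph{Upper bound.} Since $A_d\le K_d$, we may assume that $b$ is large. Let $(m,n)$ be the minimal profile with trace $(a,b)$, $a>0$. By \eqref{q}, the function $p=(\log(y^\ell m))'\ge0$ satisfies
\[
p'=-p(p-d)-4np-\frac{y^2}2(p-\ell).
\]
If $p>d$ somewhere, $p$ would blow up at a finite smaller value of $s$. So $p\le d$.

By \eqref{bounds}, $4n\ge2G$, where $G=c_1by^2/(1+y^2)$ and $c_1=c_1(d)>0$. Let $y_1=C_1b^{-1/2}$ and $y_2=b^{1/2}$, with $C_1=C_1(d)$ so large that $G(y_1)\ge d$. On $[y_1,y_2]$ we have $Gp\le\frac\ell2y^2-p'$. Since $G$ is increasing, integration by parts gives
\[
\log\frac{y_2^\ell m(y_2)}{y_1^\ell m(y_1)}=\int_{\log y_1}^{\log y_2}p\,ds\le\frac\ell{2c_1b}\int_{\log y_1}^{\log y_2}(1+y^2)\,ds+\frac{p(y_1)}{G(y_1)}\le C.
\]
By \eqref{bounds} again, $a\le Cm(y_2)\le CK_d(y_1/y_2)^\ell\le C_db^{-\ell}$.

\emph{Continuity.} By Lemma~\ref{G}, $A_d$ is nonincreasing and left continuous. Let $0<a<A_d(b)$, and choose $a_1<A_d(b)$ and $\lambda<1$ with $a<\lambda a_1$. Let $(m,n)$ be the minimal profile with trace $(a_1,b)$, which is regular. With $L=8(\sup n+b+1)$ and $0<\eps\le1$, put
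\[
\bar m=\min\{\lambda m,aZ\},\qquad\bar n=\lambda n+((1-\lambda)b+\eps)\eta_2.
\]
Then $(\cH+\beta)\bar n=\beta\lambda m\ge\beta\bar m$. The equality $\bar m=\lambda m$ holds only on a bounded set of $y$, which does not depend on $\eps$. On this set \eqref{bounds} gives
\[
n-\bar n\ge(1-\lambda)\beta a_1y^{-2}\eta_1-\eps\eta_2\ge0
\]
for small $\eps$. By this and \eqref{Z}, $(\bar m,\bar n)$ is a supersolution, and $\bar n\to0$ as $y\to0$. Proposition~\ref{glob} gives $A_d(b+\eps)\ge a$, so $A_d$ is right continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{th2} (i), $A_d(1)\ge1$, and $A_d(b)>1$ for $b<1$. Global existence and decay therefore follow from Theorem~\ref{th1}. The bounds are preserved by Corollary~\ref{CP2}, since the constant pair $(\lambda,\lambda)$ is a supersolution.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{sec:3}

We perturb the singular steady state in $\R^{13}$ by rapid oscillations, and then add dummy variables. The oscillations of $u$ and $w$ are out of phase, and their interaction moves mass inwards. Averages over balls of $\R^d$ detect the oscillations only at a smaller order.

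For large $\omega$, put $\delta=\omega^{-17/5}$, and let $(U_0,W_0)$ be the radial pair in $\R^{13}$ with mass functions
\[
m_0=(1-\delta)\big(1+\omega^{-1}\sin(\omega\log r)\big),\qquad n_0=(1-\delta)\big(1+\omega^{-1}\cos(\omega\log r)\big).
\]
In this dimension $U_0=\frac19u_C(D+9)m_0$ and $W_0=\frac1{11}w_C(D+11)n_0$. Thus
\begin{equation}\label{data}
U_0=(1-\delta)u_C\big(1+\operatorname{Re}(c_1r^{i\omega})\big),\qquad W_0=(1-\delta)w_C\big(1+\operatorname{Re}(c_2r^{i\omega})\big),
\end{equation}
with $|c_1|,|c_2|\le\frac12$. In this section, the constants denoted by $C$ or implicit in $O(\cdot)$ do not depend on $\omega$.

\begin{lemma}\label{osc}
For large $\omega$, some truncation of $(U_0,W_0)$ gives a solution in $\R^{13}$ that blows up.
\end{lemma}

\begin{proof}
Suppose not, and let $(m,n)$ be the minimal solution. By Lemma~\ref{min} (ii), it is a continuous function of $\xi=\omega\log r\in\R/2\pi\mathbb Z$ and $\tau=\omega^2t/r^2\ge0$. With $\Theta=2\tau\partial_\tau$, we have $D=\omega\partial_\xi-\Theta$ and $\cH=\omega^2\cH_0+\omega\cH_1+\cH_2$, where
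\[
\cH_0=\partial_\tau-\partial_\xi^2,\qquad\cH_1=(2\Theta-\ell)\partial_\xi,\qquad\cH_2=\ell\Theta-\Theta^2.
\]

We construct an approximate solution $(1+\mu,1+\nu)$ with $(\mu,\nu)=\sum_{k=1}^3\omega^{-k}(\mu_k,\nu_k)$. Let $\mu_1=e^{-\tau}\sin\xi$ and $\nu_1=e^{-\tau}\cos\xi$. The other terms vanish at $\tau=0$ and solve
\begin{align*}
\cH_0\mu_2&=-\cH_1\mu_1,&\cH_0\mu_3&=-\cH_1\mu_2-\cH_2\mu_1+4\ell\nu_1+4\nu_1\partial_\xi\mu_1,\\
\cH_0\nu_2&=-\cH_1\nu_1,&\cH_0\nu_3&=-\cH_1\nu_2-\cH_2\nu_1+\beta(\mu_1-\nu_1).
\end{align*}
The source $4\nu_1\partial_\xi\mu_1=2e^{-2\tau}(1+\cos2\xi)$ contributes
\[
1-e^{-2\tau}+(e^{-2\tau}-e^{-4\tau})\cos2\xi
\]
to $\mu_3$. All other contributions to $\mu_k,\nu_k$ are polynomials in $\tau$ times $e^{-\tau}\sin\xi$ or $e^{-\tau}\cos\xi$. Uniformly in $(\xi,\tau)$, we therefore have $\mu,\nu=O(\omega^{-1})$, $D\mu=O(1)$, and
\begin{gather}
\mu=\omega^{-3}+O(e^{-\tau/2}),\qquad\nu=O(e^{-\tau/2}),\label{gain}\\
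\cH\mu-4\nu(D+\ell)(1+\mu)=O(\omega^{-2}),\qquad\cH\nu-\beta(\mu-\nu)=O(\omega^{-2}).\label{res}
\end{gather}

Let $\cE=(1+\tau)^4$, and let $\Gamma$ be the smallest number such that
\begin{equation}\label{sweep}
m\ge1+\mu-\Gamma\cE,\qquad n\ge1+\nu-\Gamma\cE\qquad\text{for }0\le\tau\le\omega.
\end{equation}
We claim that $\Gamma\le2\delta$. Suppose that $\Gamma>2\delta$. Both inequalities are then strict at $\tau=0$. They are also strict at $\tau=\omega$, where the right sides are negative. So equality holds in one of them at an interior point, and $\Gamma\cE\le2$ there.

If equality holds for $m$, then $(D+\ell)(1+\mu-\Gamma\cE)=(D+\ell)m\ge0$ at that point. Using $|D\cE|\le8\cE$, we find
\[
\cH\mu-\Gamma\cH\cE\ge\cH m\ge4(\nu-\Gamma\cE)(D+\ell)(1+\mu-\Gamma\cE)\ge4\nu(D+\ell)(1+\mu)-C\Gamma\cE.
\]
If equality holds for $n$, then $\cH\nu-\Gamma\cH\cE\ge\cH n\ge\beta(\mu-\nu)$. In both cases \eqref{res} gives $\Gamma(\cH\cE-C\cE)\le C\omega^{-2}$. However, for $\tau\le\omega$ and large $\omega$,
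\[
\cH\cE-C\cE\ge4\omega^2(1+\tau)^3-C(1+\tau)^4\ge\omega^2,
\]
with a larger constant $C$ in the middle term. Hence $\Gamma\le C\omega^{-4}<2\delta$, a contradiction. This proves the claim.

At $\tau=\omega^{1/20}$ we have $\delta\cE=O(\omega^{-16/5})$. By \eqref{gain} and \eqref{sweep},
\[
m\ge1+\omega^{-3}-C\omega^{-16/5},\qquad n\ge1-C\omega^{-16/5}
\]
for all $\xi$. For large $\omega$, we get $mn^\theta>1$ on a whole parabola. This contradicts Proposition~\ref{liou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Write $x=(x',x'')\in\R^{13}\times\R^{d-13}$. Let $(u_0,w_0)(x)$ be the truncation from Lemma~\ref{osc}, evaluated at $x'$. These data are bounded and admissible in $\R^d$. Integrating the heat kernel and $\nabla E_d$ over $x''$ gives the corresponding kernels of $\R^{13}$. By uniqueness, the solution is the $13$-dimensional one, extended independently of $x''$, and so it blows up.

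It remains to estimate the Morrey norms. For $j\in\{2,4\}$, $z\in\R^{13}$ and $\alpha=(d-13)/2\ge\frac52$, put
\[
I_j(z,\omega)=\int_{B((z,0),1)}|x'|^{-j+i\omega}\,dx=c\int_{\R^{13}}|x'|^{-j+i\omega}(1-|x'-z|^2)_+^\alpha\,dx'.
\]
The means of $|x'|^{-2}$ and $|x'|^{-4}$ over the unit sphere of $\R^d$ are $\frac{d-2}{11}$ and $\frac{(d-2)(d-4)}{11\cdot9}$. Consequently the extension of the $13$-dimensional singular steady state has the same masses in $B_1$ as the $d$-dimensional one. By \eqref{data} and scaling,
\[
\max\Big\{\frac{\|u_0\|_{M^{d/4}}}{8(d-2)\sigma_d},\frac{\|w_0\|_{M^{d/2}}}{4\sigma_d}\Big\}\le(1-\delta)\max_{j=2,4}\ \sup_z\frac{I_j(z,0)+|I_j(z,\omega)|}{I_j(0,0)}.
\]

The function $I_j(\cdot,0)$ is continuous and vanishes at infinity. It attains its maximum only at $z=0$, because $|x'|^{-j}$ is strictly decreasing in $|x'|$ and the other factor is radial and nonincreasing about $z$. The integrands with $\omega=0$ form a relatively compact subset of $L^1(\R^{13})$. By the Riemann--Lebesgue lemma, $I_j(z,\omega)\to0$ uniformly in $z$ as $\omega\to\infty$. So for large $\omega$, the last quotient is at most $1$ when $|z|\ge\frac12$.

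Let $|z|\le\frac12$. Along each ray $x'=\rho e$, $|e|=1$, we have $1-|x'-z|^2=(\rho_+-\rho)(\rho-\rho_-)$ with $\frac12\le\pm\rho_\pm\le\frac32$. The substitution $\rho=\rho_+e^{-\sigma}$ turns the radial integral, up to a bounded factor, into
\[
\int_0^\infty e^{-i\omega\sigma}\sigma^\alpha g(\sigma)\,d\sigma,\qquad g(\sigma)=e^{-(13-j)\sigma}\Big(\frac{1-e^{-\sigma}}\sigma\Big)^\alpha(\rho_+e^{-\sigma}-\rho_-)^\alpha.
\]
The function $g$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives, uniformly in $z$ and $e$. Split the integral by a smooth cutoff at $\sigma\sim1/\omega$, and integrate the outer part by parts more than $\alpha+1$ times. Both parts are $O(\omega^{-1-\alpha})$, so $I_j(z,\omega)=O(\omega^{-7/2})$.

The two normalized norms are therefore at most $(1-\omega^{-17/5})(1+C\omega^{-7/2})$. This is less than $1$ for large $\omega$.
\end{proof}

\end{document}
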